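\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{exs}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DO}{\mathrm{DO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Sp}{sp}

\begin{document}
\title{Abstract maximal hypoellipticity without the Type I assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
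\maketitle

\begin{abstract}
Mohsen proved that in an abstract pseudo-differential calculus, injectivity on smooth vectors implies left invertibility, provided that the $C^*$-algebra of order zero operators is of Type I. He asked whether this assumption can be removed. We show that it can. We also dispense with his continuous family of order reductions and with the boundedness of operators of negative order. It is enough that every irreducible representation of the $C^*$-algebra extends to the calculus, with no order acting by zero.

As an application, we extend the maximal estimate of Helffer and Nourrigat to operators with coefficients in an arbitrary unital $C^*$-algebra.
\end{abstract}

\tableofcontents

\section*{Introduction}
Let $G$ be a simply connected graded nilpotent Lie group and $D$ an invariant differential operator on $G$, homogeneous of degree $k$. Rockland's condition \cite{Rockland} asks that $\pi(D)$ be injective on smooth vectors for every non-trivial irreducible unitary representation $\pi$. Beals \cite{Beals} showed that hypoellipticity implies this condition. Helffer and Nourrigat \cite{HN} proved the converse, together with an estimate of every invariant operator of degree $k$ in terms of $D$. The difficulty is that the hypothesis concerns only smooth vectors and contains no uniformity.

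Mohsen \cite{M} isolated the mechanism behind this result. He considers a graded $*$-algebra $(\cA_k)_{k\in\C^\nu}$ whose order zero part has a $C^*$-completion $A$, and a set $\Sigma$ of representations $\pi=(\pi_k)$ on spaces $C^\infty(\pi)$ of smooth vectors.

\begin{theorem}[{\cite[Theorem 1.11]{M}}]\label{thm:old}
Assume the following.
\begin{enumerate}
\item Every irreducible representation of $A$ is equivalent to $\pi_0$ for some $\pi\in\Sigma$.
\item The algebra $A$ is of Type I.
\item For small $k$ on the coordinate axes of $\C^\nu$, there are $v_k\in\cA_k$ such that $v_0$ is invertible in $A$ and $k\mapsto v_kav_{-k}$ is norm continuous for all $a\in\cA_0$.
\item Operators of order $k$ with $\Re k\le0$ are bounded in every representation.
\end{enumerate}
Then $a\in\cA_0$ is left invertible in $A$ if and only if it is injective on $C^\infty(\pi)$ for all $\pi\in\Sigma$. If $a\in\cA_k$ and $a^*$ are both injective on these spaces, then $a$ is an isomorphism between Sobolev spaces in every representation.
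\end{theorem}

This theorem is a main ingredient in Mohsen's solution \cite{M2} of the microlocal Helffer--Nourrigat conjecture. Its proof uses composition series and the Fredholm index, and \cite[Question 1.16]{M} asks whether the second assumption is needed. We know of no earlier answer. We prove the following (Theorem~\ref{thm:main} and Corollary~\ref{cor:question}).

\begin{theorem}\label{thm:intro}
The conclusions of Theorem~\ref{thm:old} remain true if assumptions 2, 3 and 4 are replaced by the requirement that $\pi_k\neq0$ for all $k$ and all $\pi\in\Sigma$.
\end{theorem}

The new requirement follows from assumption 3. No separability is assumed, the orders may form any abelian group, and the criterion applies to arbitrary, possibly infinite, systems of operators. Neither of the two remaining conditions can be omitted, see Examples~\ref{exs}. In Section~\ref{sec:HN} we deduce a Rockland criterion for operators on $G$ with coefficients in a unital $C^*$-algebra $B$. The algebra of symbols is then of Type I only when $B$ is.

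Here is the idea of the proof. An irreducible representation of $A$ need not contain any compact operator, so we need a substitute for Rellich's lemma. Assumption 1 provides one. For each $k$, it forces $A$ to contain a non-zero ideal $J_k$ whose elements satisfy a Rellich type property relative to the Sobolev space of order $k$. If there were no such ideal, we could build a pure state whose representation does not extend to the calculus. The same holds in every quotient of $A$. Given a non-invertible $b\geq0$, we pass to a minimal quotient in which $b$ is still not invertible. There $b$ is invertible modulo every $J_k$. This gives a priori estimates, which show that the kernel of $b$ in an irreducible representation consists of smooth vectors.

The framework and the strategy of working modulo ideals come from \cite{M}. For non-differential operators on nilpotent groups, Rockland's condition was studied earlier by G\l owacki \cite{Glowacki} and Hebisch \cite{Hebisch}. The construction of $J_k$ is inspired by the work of Elliott, Brown and Kishimoto \cite{Elliott,BE,Kishimoto} on flows that are implemented in every representation. For instance, Kishimoto proves that such a flow on a simple unital $C^*$-algebra is uniformly continuous. We have no flow here and do not use their results. The nested construction of a pure state is a variant of the usual proof that pure states form a Baire space \cite[B.14]{Dixmier}. Our frames are the partitions of unity of strongly graded rings \cite{Dade}. Related uses of extensions of irreducible representations occur in \cite{Schweitzer} and \cite{Schmudgen}.

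Section~\ref{sec:abstract} uses only standard facts on $C^*$-algebras. Section~\ref{sec:HN} also uses the calculus on $G$ constructed in \cite{M}.

\section{Abstract calculi and the maximal hypoellipticity theorem}\label{sec:abstract}
Our conventions are as follows.
\begin{itemize}
\item The Hilbert space of a representation $\pi$ is $L^2(\pi)$. Inner products are anti-linear in the first variable.
\item An \emph{ideal} of a $C^*$-algebra is closed and two-sided. A \emph{left ideal} need not be closed. Every element is invertible modulo the whole algebra.
\item The spectrum of $a$ is $\Sp(a)$, and $\odot$ is the algebraic tensor product.
\end{itemize}
We use three facts about a unital $C^*$-algebra $A$.
\begin{itemize}
\item[(F1)] A proper left ideal kills a non-zero vector in some irreducible representation \cite[2.9.5]{Dixmier}.
\item[(F2)] If $\pi$ is irreducible and $0\neq\xi\in L^2(\pi)$, then $\pi(A)\xi=L^2(\pi)$. This is Kadison's transitivity theorem \cite[2.8.4]{Dixmier}.
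\item[(F3)] Let $(I_\alpha)$ be a chain of ideals, $I$ the closure of its union, and $L$ a left or right ideal. If $L+I=A$, then $L+I_\alpha=A$ for some $\alpha$, because invertible elements form an open set. In particular, an element invertible modulo $I$ is invertible modulo some $I_\alpha$.
\end{itemize}

\begin{prop}\label{prop:pure}
Let $(h_n)_{n\geq1}$ be self-adjoint elements of a unital $C^*$-algebra such that $\norm{h_n}=1\in\Sp(h_n)$ and $\norm{(1-h_n)h_{n+1}}\le\frac12 4^{-n}$. Then $\phi(h_n)\to1$ for some pure state $\phi$.
\end{prop}
\begin{proof}
Fix $N$. By (F1), there is a unit vector $\xi$ in some representation with $h_N\xi=\xi$. Since
\[
\norm{(1-h_n)\xi}\le\tfrac12 4^{-n}+2\norm{(1-h_{n+1})\xi},
\]
downward induction gives $\norm{(1-h_n)\xi}\le4^{-n}$ for $n\le N$. A weak$^*$ cluster point of these vector states is a state $\psi$ with $\psi(1-h_n)\le4^{-n}$ for all $n$.

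The function $\phi\mapsto\sum_n\phi(1-h_n)\in[0,\infty]$ on the state space is affine, lower semi-continuous and finite at $\psi$. It therefore attains its finite minimum on a non-empty compact face. An extreme point of this face is the required pure state.
\end{proof}

The next proposition replaces the structure theory of Type I algebras.

\begin{prop}\label{prop:ideal}
Let $A\neq0$ be the Hausdorff completion of a unital $*$-algebra $\cA_0$ for a $C^*$-semi-norm, and let $p$ be another semi-norm on $\cA_0$. Suppose that
\begin{equation}\label{eq:weak}
\sup_n\norm{y_n}<\infty\ \text{ and }\ p(y_n)\to0\quad\Longrightarrow\quad\phi(y_n)\to0\ \text{ for every pure state }\phi.
\end{equation}
Call a bounded sequence $(y_n)$ in $\cA_0$ \emph{negligible} if $p(xy_nx')\to0$ for all $x,x'\in\cA_0$. Then there is a non-zero ideal $J$ of $A$ such that $\norm{jy_nj'}\to0$ for all $j,j'\in J$ and all negligible $(y_n)$.
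\end{prop}
\begin{proof}
It suffices to find $0\neq g\in A$ such that $gy_ng\to0$ for all negligible $(y_n)$. Indeed, we then have $(agx)y_n(x'ga')\to0$ for $a,a'\in A$ and $x,x'\in\cA_0$. By density, the ideal generated by $g$ works. Suppose that there is no such $g$.

Let $h=h^*\in A$ with $\norm h=1\in\Sp(h)$, and let $0<\eps<1$. We claim that there is $y\in\cA_0$ whose real part $h'=\frac12(y+y^*)$ satisfies
\begin{equation}\label{eq:step}
\norm{h'}=1\in\Sp(h'),\qquad\norm{(1-h)h'}\le4\eps,\qquad\norm y\le2,\qquad p(y)\le\eps.
\end{equation}
Let $g\neq0$ be the positive part of $h-1+\eps$. For all $w\in A$,
\[
\norm{(1-h)gw}\le\eps\norm{gw},\qquad\norm{wg(1-h)}\le\eps\norm{wg}.
\]
There are a negligible sequence $(y_n)$ and $c>0$ with $\norm{gy_ng}\geq c$ for infinitely many $n$. Put $\delta=\eps c/6$ and choose $x\in\cA_0$ such that $\norm{xy_nx-gy_ng}\le\delta$ for all $n$. When $\norm{gy_ng}\geq c$, the element $y=xy_nx$ satisfies $\norm y\geq c/2$ and
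\[
\norm{(1-h)y}\le\eps\norm{gy_ng}+2\delta\le\eps\norm y+3\delta\le2\eps\norm y.
\]
Likewise $\norm{y(1-h)}\le2\eps\norm y$. Taking $n$ large, we also have $p(y)\le\eps\norm y/2$. The real or the imaginary part of $y$ has norm at least $\norm y/2$. Hence a suitable scalar multiple of $y$ satisfies \eqref{eq:step}.

Start with $h_1=1$, and apply the claim to $h_n$ with $\eps=4^{-n}/8$ to define $h_{n+1}$. The $h_n$ are the real parts of a bounded sequence along which $p$ tends to $0$. By \eqref{eq:weak}, $\phi(h_n)\to0$ for every pure state $\phi$. This contradicts Proposition~\ref{prop:pure}.
\end{proof}

\paragraph{Calculi and their representations:}
Let $\Gamma$ be an abelian group with an automorphism $k\mapsto\bar k$ whose square is the identity. The basic examples are $\Z^\nu$, $\R^\nu$ and $\C^\nu$ with complex conjugation.

\begin{dfn}
A \emph{$C^*$-calculus} is a family of complex vector spaces $(\cA_k)_{k\in\Gamma}$ with associative bilinear products $\cA_k\times\cA_l\to\cA_{k+l}$, a unit $1\in\cA_0$, an anti-linear involution $*:\cA_k\to\cA_{\bar k}$ reversing products, and a non-zero $C^*$-semi-norm $\norm\cdot$ on $\cA_0$. The Hausdorff completion of $\cA_0$ is denoted by $A$.
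\end{dfn}

Positivity, invertibility and spectra of elements of $\cA_0$ always refer to their images in $A$, and similarly for matrices.

\begin{dfn}\label{dfn:rep}
A \emph{representation} $\pi$ is a non-zero pre-Hilbert space $C^\infty(\pi)$, with completion $L^2(\pi)$, together with linear maps $\pi_k:\cA_k\to\mathrm{End}(C^\infty(\pi))$. We write $a\xi$ for $\pi_k(a)\xi$ and require that
\begin{enumerate}
\item $1\xi=\xi$, $a(b\xi)=(ab)\xi$ and $\langle a\xi,\eta\rangle=\langle\xi,a^*\eta\rangle$;
\item $\norm{a\xi}\le\norm a\norm\xi$ for $a\in\cA_0$, so that $A$ acts on $L^2(\pi)$;
\item $C^\infty(\pi)$ is complete for the semi-norms $\norm{a\xi}$, where $a\in\cA_k$ and $k\in\Gamma$.
\end{enumerate}
It is \emph{irreducible} if the representation $\pi_0$ of $A$ is irreducible.
\end{dfn}

These are the definitions of \cite{M}, except that $\Gamma$ is arbitrary and no boundedness is required in non-zero orders. Let $C^{-\infty}(\pi)\supseteq L^2(\pi)$ be the space of continuous anti-linear functionals on $C^\infty(\pi)$, with the weak topology. The calculus acts on it by $\langle\eta,a\xi\rangle=\langle a^*\eta,\xi\rangle$. We set
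\[
H^k(\pi)=\{\xi\in C^{-\infty}(\pi):a\xi\in L^2(\pi)\text{ for all }a\in\cA_k\},
\]
with the topology given by the semi-norms $\norm{a\xi}$, $a\in\cA_k$.

Given a set $\Sigma$ of representations, a \emph{smooth zero} of $\cF\subseteq\cA_k$ is a non-zero vector $\xi\in C^\infty(\pi)$, with $\pi\in\Sigma$, such that $a\xi=0$ for all $a\in\cF$.

\begin{theorem}\label{thm:main}
Let $(\cA_k)_{k\in\Gamma}$ be a $C^*$-calculus and $\Sigma$ a set of representations such that:
\begin{itemize}
\item[\textup{(H)}] Every irreducible representation of $A$ is unitarily equivalent to $\pi_0$ for some $\pi\in\Sigma$ with $\pi_k\neq0$ for all $k\in\Gamma$.
\end{itemize}
Then the following hold, where $\pi$ denotes an arbitrary representation of the calculus.
\begin{enumerate}
\item A set $\cF\subseteq\cA_0$ generates $A$ as a left ideal if and only if it has no smooth zero. In particular, $a\in\cA_0$ is left invertible if and only if it is injective on smooth vectors in every member of $\Sigma$.
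\item Each $H^k(\pi)$ is a Hilbert space for a norm $\norm\cdot_k$, and contains $C^\infty(\pi)$ as a dense subspace. One has $C^{-\infty}(\pi)=\sum_kH^k(\pi)$. The norms can be chosen so that $\norm\cdot_0$ is the $L^2$-norm and each $a\in\cA_k$ maps $H^{k+l}(\pi)$ to $H^l(\pi)$ with a bound independent of $\pi$.
\item If $\cF\subseteq\cA_k$ has no smooth zero, there are $a_1,\dots,a_r\in\cF$ and constants $C_l$, independent of $\pi$, with the following property. If $\xi\in C^{-\infty}(\pi)$ and $a_i\xi\in H^l(\pi)$ for all $i$, then $\xi\in H^{k+l}(\pi)$ and
\[
\norm\xi_{k+l}\le C_l\sum_{i=1}^r\norm{a_i\xi}_l.
\]
\item If $a\in\cA_k$ and neither $a$ nor $a^*$ has a smooth zero, then $a$ is a topological automorphism of $C^\infty(\pi)$ and of $C^{-\infty}(\pi)$, and a topological isomorphism $H^{k+l}(\pi)\to H^l(\pi)$ for every $l$. Such an $a$ exists whenever $k=m+\bar m$ with $m\in\Gamma$.
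\end{enumerate}
\end{theorem}

\begin{exs}\label{exs}
Both parts of (H) are needed for the first assertion.
\begin{enumerate}
\item Let $B$ be a unital $C^*$-algebra, $\Gamma=0$ and $\cA_0=B$. Suppose that $\Sigma$ consists of irreducible representations and omits the class of the GNS representation of a pure state $\phi$. Then $\{b:\phi(b^*b)=0\}$ is a proper left ideal without a smooth zero.
\item Take $\Gamma=\Z$. For $k>0$, let $\cA_k$ consist of all $\N\times\N$ matrices with finitely many non-zero diagonals. Let $\cA_0$ consist of those that are a scalar plus a compact operator on $\ell^2(\N)$, and let $\cA_k=0$ for $k<0$. Then $A$ is the unitization of the compact operators, which is of Type I.

Both irreducible representations of $A$ extend to the calculus. The character extends by zero in non-zero orders. The identity representation extends on the finitely supported sequences. There the diagonal matrices define the finest locally convex topology, which is complete.

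Let $c\in\cA_0$ have entries $c_{n,n+1}=c_{n+1,n}=2^{-n}$ and no other non-zero entries. It is compact and self-adjoint, so it has an eigenvalue $\lambda\neq0$. It has no finitely supported eigenvector. Thus $\lambda-c$ is not left invertible, yet it has no smooth zero.
\end{enumerate}
\end{exs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with two observations. First, by (H), an identity between matrices over $A$ can be checked on smooth vectors. Second, if $I\neq A$ is an ideal, then the same spaces $\cA_k$, with the semi-norm induced from $A/I$, form a \emph{quotient calculus}. It satisfies (H) with the members of $\Sigma$ that vanish on $I$. So every lemma below also applies to every quotient calculus.

A \emph{frame of order $k$} is a pair $(V,W)$, where $V$ is a column of $n$ elements of $\cA_k$ and $W$ is a row of $n$ elements of $\cA_{-k}$, such that $WV$ is positive and invertible. We write
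\[
u=WV\in\cA_0,\qquad e=VW\in M_n(\cA_0).
\]
The column of a frame is injective on smooth vectors in every representation. A frame remains a frame in a quotient calculus.

\begin{lem}\label{lem:frames}
Frames of every order exist.
\end{lem}
\begin{proof}
The closed span of $\cA_{-k}\cA_k$ is an ideal of $A$. Suppose it is proper. Then it is killed by an irreducible $\pi$ with $\pi_k\neq0$ and $\pi_{-k}\neq0$. Choose $c\in\cA_k$ and a smooth $\xi$ with $c\xi\neq0$. For $d\in\cA_{-k}$, $x\in\cA_0$ and $\eta$ smooth, we have $\langle d^*\eta,xc\xi\rangle=\langle\eta,dxc\xi\rangle=0$. Since $\cA_0c\xi$ is dense, $d^*\eta=0$. Hence $\pi_{-k}=0$, a contradiction.

So the span contains an invertible element, which we write as $W'V$. Take $W=(W'V)^*W'$.
\end{proof}

\begin{lem}\label{lem:rellich}
For every $k$ there is a non-zero ideal $J_k$ of $A$ with the following property. Let $(V,W)$ be a frame of order $k$ and $S,T\in M_n(A)$, with $T$ invertible modulo $M_n(J_k)$. Let $z_i\in\cA_0$ be such that $\norm{z_i}\to0$ and $Vz_iW$ is bounded. Put $Y_i=Vz_iWS$. If $TY_i\to0$ and $Y_iT\to0$, then $Y_i\to0$.
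\end{lem}
\begin{proof}
Fix a frame $(V',W')$ of order $-k$, and put $u'=W'V'$ and $p(y)=\norm{V'yW'}$. Let $(y_i)$ be bounded with $p(y_i)\to0$. For smooth vectors $\eta,\eta'$ in any representation,
\[
\langle u'\eta',y_iu'\eta\rangle=\langle W'^*\eta',(V'y_iW')V'\eta\rangle\to0.
\]
The vectors $u'\eta$ are dense, so $y_i\to0$ in the weak operator topology. By (H), this proves \eqref{eq:weak}. Let $J_k$ be the ideal given by Proposition~\ref{prop:ideal}.

An entry of $Vz_iW$ has the form $vz_iw$ with $v\in\cA_k$ and $w\in\cA_{-k}$. It is negligible, because
\[
p(xvz_iwx')\le\norm{V'xv}\norm{z_i}\norm{wx'W'}.
\]
Hence $jY_ij'\to0$ for all $j,j'\in M_n(J_k)$. Choose $R\in M_n(A)$ such that $j=1-RT$ and $j'=1-TR$ lie in $M_n(J_k)$. Then $Y_i=RTY_i+jY_iTR+jY_ij'\to0$.
\end{proof}

The next lemma resembles the familiar relation between the spectra of $ab$ and $ba$. The usual algebraic proof does not apply, since $V$ and $W$ are not elements of a Banach algebra.

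\begin{lem}\label{lem:spectrum}
For every frame, $\Sp(e)\subseteq\{0\}\cup\Sp(u)$.
\end{lem}
\begin{proof}
Suppose that $\lambda\in\Sp(e)$ lies outside the real set $\{0\}\cup\Sp(u)$. Choose a closed vertical half-line $\ell$ starting at $\lambda$ and missing this set. By (F3), compactness of spectra and Zorn's lemma, there is an ideal $I$ maximal among those for which the spectrum of $e$ in $M_n(A/I)$ meets $\ell$. Pass to the quotient calculus. Let $\mu$ be the last point of $\ell$ in $\Sp(e)$. By maximality, $T=e-\mu$ is invertible modulo $M_n(J_k)$, where $k$ is the order of the frame.

Let $\mu_i\in\ell$ tend to $\mu$ from beyond $\mu$. Each $\mu_i$ lies in the unbounded component of the complement of $\Sp(u)\cup\Sp(e)$. By Runge's theorem, there are polynomials $q_i$ with
\[
\norm{q_i(u)-(u-\mu_i)^{-1}}\le1,\qquad\norm{q_i(e)-(e-\mu_i)^{-1}}\le1.
\]
The sequences $q_i(u)$ and $(e-\mu_i)eq_i(e)$ are bounded. On the other hand, $t_i=\norm{eq_i(e)}\to\infty$, because $e(e-\mu_i)^{-1}=1+\mu_i(e-\mu_i)^{-1}$ and $0\neq\mu\in\Sp(e)$. Put $z_i=q_i(u)/t_i$. Then $z_i\to0$, the element $Y_i=Vz_iW=eq_i(e)/t_i$ has norm one, and
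\[
Y_iT=TY_i=(e-\mu_i)Y_i+(\mu_i-\mu)Y_i\to0.
\]
This contradicts Lemma~\ref{lem:rellich} with $S=1$.
\end{proof}

Given a frame, choose real polynomials $p_i$ converging uniformly to $0$ on a disc around $0$, and to $\lambda\mapsto\lambda^{-1}$ on a disjoint disc around $\Sp(u)$. By Lemma~\ref{lem:spectrum}, $p_i(e)$ converges to some $S\in M_n(A)$. Define
\[
\theta(z)=VzWS\quad(z\in\cA_0),\qquad E=\theta(1).
\]

\begin{lem}\label{lem:theta}
Let $(V,W)$ be a frame of order $k$.
\begin{enumerate}
\item For every smooth vector $\xi$ in every representation,
\begin{equation}\label{eq:recon}
\xi=WSV\xi\quad\text{in }C^{-\infty}(\pi).
\end{equation}
\item The map $\theta$ is a unital homomorphism from $\cA_0$ to the Banach algebra $EM_n(A)E$. Moreover, $\theta(z)e=VzW$, and $\theta(z)V\xi=Vz\xi$ for smooth $\xi$.
\item If $a\in\cA_0$ is invertible modulo an ideal $I$, then $\theta(a)+1-E$ is invertible modulo $M_n(I)$.
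\end{enumerate}
\end{lem}
\begin{proof}
We have $up_i(u)\xi=Wp_i(e)V\xi$. The left side tends to $\xi$ in $L^2(\pi)$, and the right side tends to $WSV\xi$ in $C^{-\infty}(\pi)$. This proves \eqref{eq:recon}. Applying it to the vectors $d\xi$ gives
\begin{equation}\label{eq:cd}
(cW)S(Vd)=cd\quad\text{in }A,\qquad c\in\cA_k,\ d\in\cA_{-k}.
\end{equation}
In particular, $(VzW)S(Vz'W)=Vzz'W$. The second assertion follows from this identity and \eqref{eq:recon}.

For the third, suppose $I\neq A$ and work in the quotient calculus. There $(Va,a^*W)$ is a frame; let $S'$ be its associated matrix. Identity \eqref{eq:cd} for this frame gives $(Va^*W)S'(VaW)=VW$. Multiplying on the right by $S$, we get
\[
\theta(a^*)\,eS'\,\theta(a)=E.
\]
So $\theta(a)$ is left invertible and $\theta(a^*)$ is right invertible in $EM_n(A/I)E$. Exchanging $a$ and $a^*$ finishes the proof.
\end{proof}

We now fix a frame $(V_k,W_k)$ of each order, with associated $S_k$ and $\theta_k$, taking $V_0=W_0=1$. Put $\norm\xi_k=\norm{V_k\xi}$. For smooth $\xi$, Lemma~\ref{lem:theta} gives
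\begin{equation}\label{eq:bounds}
\norm{c\xi}\le\norm{cW_k}\norm{S_k}\norm\xi_k\quad(c\in\cA_k),\qquad
\norm{z\xi}_k\le\norm{\theta_k(z)}\norm\xi_k\quad(z\in\cA_0).
\end{equation}
In particular, the norms $\norm\cdot_k$ define the topology of $C^\infty(\pi)$.

\begin{lem}\label{lem:functional}
Let $\pi$ be a representation and let $b\in\cA_0$ be positive.
\begin{enumerate}
\item Suppose that polynomials $q_i$ converge uniformly to $f$ on a complex neighbourhood of $\Sp(b)$. Then $\theta_k(q_i(b))$ converges for every $k$, the operator $f(b)$ acts continuously on $C^\infty(\pi)$, and $q_i(b)\xi\to f(b)\xi$ in $C^\infty(\pi)$ for all smooth $\xi$.
\item If $b$ is invertible, it is a topological automorphism of $C^\infty(\pi)$ and of $C^{-\infty}(\pi)$.
\item For any frame, \eqref{eq:recon} holds for all $\xi\in C^{-\infty}(\pi)$ with $V\xi\in L^2(\pi)^n$.
\end{enumerate}
\end{lem}
\begin{proof}
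By Lemma~\ref{lem:theta} with $I=0$, the spectrum of $\theta_k(b)$ in its corner algebra is contained in $\Sp(b)$. So $\theta_k(q_i(b))$ converges. The first assertion now follows from \eqref{eq:bounds} and completeness. The second follows by taking $f(\lambda)=\lambda^{-1}$ and transposing.

For the third, let $\eta$ be smooth. Then
\[
\langle up_i(u)\eta,\xi\rangle=\langle\eta,up_i(u)\xi\rangle=\langle W^*\eta,p_i(e)V\xi\rangle.
\]
By the first assertion, $up_i(u)\eta\to\eta$ in $C^\infty(\pi)$. Passing to the limit gives \eqref{eq:recon}.
\end{proof}

We can now prove assertion 2 of the theorem. Let $(V,W)=(V_k,W_k)$. By Lemma~\ref{lem:functional},
\[
H^k(\pi)=\{\xi\in C^{-\infty}(\pi):V\xi\in L^2(\pi)^n\}=WL^2(\pi)^n.
\]
The map $V$ is a bijection from $H^k(\pi)$ onto the closed subspace $EL^2(\pi)^n$, with inverse $WS$. So $\norm\cdot_k$ is a complete Hilbert norm, and the inclusion in $C^{-\infty}(\pi)$ is continuous. The first bound in \eqref{eq:bounds} holds on all of $H^k(\pi)$, so this norm defines the topology. Smooth vectors are dense because $W:L^2(\pi)^n\to H^k(\pi)$ is bounded and onto. For $a\in\cA_k$ we have
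\[
\norm{a\xi}_l\le\norm{V_laW_{k+l}}\norm{S_{k+l}}\norm\xi_{k+l}.
\]
Finally, any $\xi\in C^{-\infty}(\pi)$ is dominated by finitely many semi-norms $\norm{c_i\eta}$, with $c_i\in\cA_{k_i}$. By the Riesz representation theorem, $\xi=\sum c_i^*\zeta_i$ with $\zeta_i\in L^2(\pi)$, and $c_i^*\zeta_i\in H^{-\bar k_i}(\pi)$.

We turn to assertion 1. It rests on an a priori estimate and a regularity lemma.

\begin{lem}\label{lem:apriori}
If $b\in\cA_0$ is invertible modulo $J_k$, there is $C>0$ such that
\[
\norm{\theta_k(z)}\le C\big(\norm{\theta_k(bz)}+\norm{\theta_k(zb)}+\norm z\big),\qquad z\in\cA_0.
\]
\end{lem}
\begin{proof}
Otherwise there are $z_i$ such that $Y_i=\theta_k(z_i)$ has norm one, while $\theta_k(bz_i)$, $\theta_k(z_ib)$ and $z_i$ tend to zero. By Lemma~\ref{lem:theta}, $V_kz_iW_k=Y_ie$ is bounded and $T=\theta_k(b)+1-E$ is invertible modulo $M_n(J_k)$. Since $TY_i=\theta_k(bz_i)$ and $Y_iT=\theta_k(z_ib)$, this contradicts Lemma~\ref{lem:rellich}.
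\end{proof}

For a finite set $\Phi\subseteq\Gamma$ containing $0$, let $D_\Phi(\pi)\subseteq L^2(\pi)$ be the closure of $C^\infty(\pi)$ in the Hilbert space $\bigcap_{k\in\Phi}H^k(\pi)$, normed by $\norm\xi_\Phi^2=\sum_{k\in\Phi}\norm\xi_k^2$. Then
\begin{equation}\label{eq:intersection}
C^\infty(\pi)=\bigcap_\Phi D_\Phi(\pi).
\end{equation}
Indeed, given $\xi$ in the intersection, choose smooth vectors $\xi_{\Phi,m}$ with $\norm{\xi-\xi_{\Phi,m}}_\Phi<1/m$. They form a Cauchy net in $C^\infty(\pi)$, whose limit must be $\xi$.

\begin{lem}\label{lem:kernel}
Let $b\in\cA_0$ be positive and invertible modulo $J_k$ for each $k\in\Phi$. If $\pi$ is irreducible, then the kernel of $b$ in $L^2(\pi)$ is contained in $D_\Phi(\pi)$.
\end{lem}
\begin{proof}
Let $P$ be the orthogonal projection onto the kernel; we may assume $P\neq0$. The contractions $z_\eps=\eps(b+\eps)^{-1}$ converge strongly to $P$ as $\eps\to0^+$, and they preserve $C^\infty(\pi)$ by Lemma~\ref{lem:functional}.

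Fix $k\in\Phi$ and write $\theta=\theta_k$. Let $Z_\eps=\eps(\theta(b)+\eps E)^{-1}$, the inverse being taken in $EM_n(A)E$. For fixed $\eps$, there are polynomials $q_i$ as in Lemma~\ref{lem:functional} with $q_i(b)\to z_\eps$ and $\theta(q_i(b))\to Z_\eps$. Apply Lemma~\ref{lem:apriori} to $q_i(b)$ and to $q_i(b)xq_i(b)$, where $x\in\cA_0$. In the limit,
\begin{align*}
\norm{Z_\eps}&\le C\big(2\norm{\theta(b)Z_\eps}+1\big),\\
\norm{Z_\eps\theta(x)Z_\eps}&\le C\big(2\norm{\theta(b)Z_\eps}\norm{\theta(x)}\norm{Z_\eps}+\norm x\big).
\end{align*}
Now $\theta(b)Z_\eps=\eps(E-Z_\eps)$. So the first inequality shows that $Z_\eps$ stays bounded as $\eps\to0^+$, and hence that $\theta(b)Z_\eps\to0$. The second then gives
\[
\limsup_{\eps\to0^+}\norm{Z_\eps\theta(x)Z_\eps}\le C\norm x.
\]

Choose a smooth $\eta$ with $P\eta\neq0$. We have $V_kz_\eps xz_\eps\eta=Z_\eps\theta(x)Z_\eps V_k\eta$. Summing over $k\in\Phi$, we obtain $C'$, independent of $x$, such that
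\[
\limsup_{\eps\to0^+}\norm{z_\eps xz_\eps\eta}_\Phi\le C'\norm x.
\]
The smooth vectors $z_\eps xz_\eps\eta$ converge to $PxP\eta$ in $L^2(\pi)$. By weak compactness of balls in $D_\Phi(\pi)$, it follows that $PxP\eta\in D_\Phi(\pi)$ and $\norm{PxP\eta}_\Phi\le C'\norm x$. By continuity, $PxP\eta\in D_\Phi(\pi)$ for all $x\in A$. By (F2), these vectors fill the range of $P$.
\end{proof}

Let $L$ be the left ideal of $A$ generated by $\cF\subseteq\cA_0$. If $L=A$, there is clearly no smooth zero. Suppose $L\neq A$. By (F3) and Zorn's lemma, there is an ideal $I$ maximal among those with $L+I\neq A$. Pass to the quotient calculus, and take the ideals $J_k$ of that calculus. Now $L\neq A$, but $L+J_k=A$ for all $k$. By (F1) and (H), there are an irreducible $\pi\in\Sigma$ and $0\neq\xi\in L^2(\pi)$ with $L\xi=0$.

For each $k$, we have a relation $\sum x_ia_i\equiv1$ modulo $J_k$, with $x_i\in A$ and $a_i\in\cF$. It implies that $\sum a_i^*a_i$ is invertible modulo $J_k$. Given $\Phi$, let $b$ be the sum of these elements over $k\in\Phi$. Then $b$ satisfies the assumptions of Lemma~\ref{lem:kernel} and $b\xi=0$. So $\xi\in D_\Phi(\pi)$ for every $\Phi$. By \eqref{eq:intersection}, $\xi$ is a smooth zero. This proves assertion 1.

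Next, let $\cF\subseteq\cA_k$ have no smooth zero. We claim that finitely many elements of $\cF$ form the column of a frame. The entries of the columns $V_{-k}a$, for $a\in\cF$, have order $0$ and no common smooth zero. By assertion 1, there are distinct $a_1,\dots,a_r\in\cF$ such that $\sum a_i^*V_{-k}^*V_{-k}a_i$ is invertible. The column $(a_i)$ and the row $(a_i^*V_{-k}^*V_{-k})$ form a frame of order $k$, as claimed.

For any $l$, the entries of the columns $V_la_i$ again have no common smooth zero. By the claim, some of them form the column of a frame $(V,W)$ of order $k+l$. If $a_i\xi\in H^l(\pi)$ for all $i$, then $V\xi$ is in $L^2$. By Lemma~\ref{lem:functional}, $\xi=WSV\xi\in H^{k+l}(\pi)$, and
\[
\norm\xi_{k+l}\le\norm{V_{k+l}W}\norm S\sum_i\norm{a_i\xi}_l.
\]
This proves assertion 3.

Finally, suppose that neither $a$ nor $a^*$ has a smooth zero. The claim gives $w,w'\in\cA_{-k}$ such that $wa$ and $aw'$ are positive and invertible. By Lemma~\ref{lem:functional}, $a$ has continuous left and right inverses on $C^\infty(\pi)$ and on $C^{-\infty}(\pi)$. By assertions 2 and 3, it restricts to an isomorphism $H^{k+l}(\pi)\to H^l(\pi)$. If $k=m+\bar m$, the self-adjoint element $V_m^*V_m$ has order $k$ and no smooth zero. This proves assertion 4.
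\end{proof}

\begin{cor}\label{cor:question}
All the conclusions of \cite[Theorem 1.11]{M} hold without the Type I assumption.
\end{cor}
\begin{proof}
Here $\Gamma=\C^\nu$, and assumptions 1, 3 and 4 of Theorem~\ref{thm:old} are in force. For small $k$ on the coordinate axes, $v_kv_{-k}$ and $v_{-k}v_k$ are close to $v_0^2$, hence invertible. So $v_k$ and $v_k^*$ are injective on smooth vectors in every representation. Taking products, we get in every order an element $a$ such that $a$ and $a^*$ are injective on smooth vectors. Thus (H) holds, and every order contains an element to which assertion 4 applies. The latter is one of the conclusions in \cite{M}.

It remains to compare the Sobolev spaces. Let $c\in\cA_l$ with $\Re l\le\Re k$ componentwise. Then $cW_k$ is bounded in $\pi$, so \eqref{eq:recon} shows that $c:H^k(\pi)\to L^2(\pi)$ is bounded. Hence $H^k(\pi)$ depends only on $\Re k$, these spaces decrease with $\Re k$, and their sum $C^{-\infty}(\pi)$ equals their union.

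In \cite{M}, $H^k(\pi)$ is defined as the set of limits in $C^{-\infty}(\pi)$ of sequences of smooth vectors $\xi_i$ such that $c\xi_i$ converges in $L^2(\pi)$ for all such $c$. Since smooth vectors are dense for $\norm\cdot_k$, this is our space, with the same topology. The remaining conclusions are contained in Theorem~\ref{thm:main}.
\end{proof}

\section{The Helffer--Nourrigat theorem with operator coefficients}\label{sec:HN}
Let $B$ be any unital $C^*$-algebra. Its representations are taken to be unital.

\paragraph{Calculi with coefficients:}
If $(\cA_k)$ is a $C^*$-calculus, so is $(\cA_k\odot B)$, with completion the minimal tensor product $A\otimes B$. Let $\pi$ be a representation of $(\cA_k)$ and $\rho$ a representation of $B$. The operators $\pi_k(a)\otimes\rho(b)$ on $C^\infty(\pi)\odot L^2(\rho)$ satisfy the first two conditions of Definition~\ref{dfn:rep}. They have adjoints, so they are closable. The completion of their domain for the graph semi-norms is therefore a subspace of $L^2(\pi)\otimes L^2(\rho)$. It carries a representation, which we denote by $\pi\otimes\rho$.

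\begin{prop}\label{prop:tensor}
Suppose that $(\cA_k)$ and $\Sigma$ satisfy \textup{(H)} and that $A$ is of Type I. Then $(\cA_k\odot B)$ satisfies \textup{(H)} with the representations $\pi\otimes\rho$, where $\pi\in\Sigma$ and $\rho$ is irreducible.
\end{prop}
\begin{proof}
An irreducible representation of $A\otimes B$ restricts to a factor representation of $A$. Since $A$ is of Type I, this is a multiple of an irreducible representation \cite[5.4.11, 5.5.2]{Dixmier}. We may take the latter to be $\pi_0$ with $\pi$ as in (H). The algebra $B$ acts in the commutant, hence through an irreducible representation $\rho$ on the multiplicity space. Finally, $(\pi\otimes\rho)_k\neq0$ because $\pi_k\neq0$.
\end{proof}

So Theorem~\ref{thm:main} applies to every calculus covered by Theorem~\ref{thm:old}, with coefficients in an arbitrary $B$.

\paragraph{The symbol calculus of a graded group:}
Let $G\neq\{1\}$ be simply connected, with graded Lie algebra $\mathfrak g^1\oplus\dots\oplus\mathfrak g^N$, dilations $\alpha_t$ and homogeneous dimension $Q$. Let $\DO^k$ be the space of right-invariant differential operators homogeneous of degree $k$. Each $D\in\DO^k$ is left convolution by a distribution $\delta_D$. For a unitary representation $\pi$, we put $\pi(D)=\pi(\delta_D)$, so that $\pi(Df)=\pi(D)\pi(f)$ for $f\in C_c^\infty(G)$.

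We use the following result from \cite[Theorems 2.10 and 2.15, Remark 2.14]{M}. The description of the irreducible representations is due to Fermanian-Kammerer and Fischer \cite{FF}.

\begin{theorem}\label{thm:symbols}
There is a $C^*$-calculus $(\cA_k)_{k\in\C}$ with the following properties.
\begin{enumerate}
\item For $k\in\N$ and $D\in\DO^k$, one has $\delta_D\in\cA_k$.
\item Each non-trivial irreducible unitary representation $\pi$ of $G$ defines a representation $\pi^\sigma$ of the calculus on the usual smooth vectors of $\pi$, in which $\delta_D$ acts by $\pi(D)$.
\item The algebra $A$ is of Type I, and the representations $\pi^\sigma$ satisfy \textup{(H)}.
\end{enumerate}
\end{theorem}

This is the quotient of the calculus of \cite[Section 2]{M} by the ideal $C^*G$. The quotient discards the representations called ``of first type'' there. The non-vanishing required in (H) follows from the elements $v_k$ constructed there, as in Corollary~\ref{cor:question}.

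\paragraph{The maximal estimate:}
Let $D=\sum_iD_i\otimes b_i\in\DO^k\odot B$. For a representation $\rho$ of $B$, let $D_\rho=\sum_i\rho(b_i)D_i$, acting on $C_c^\infty(G,L^2(\rho))$. For a unitary representation $\pi$ of $G$, let $D_{\pi,\rho}=\sum_i\pi(D_i)\otimes\rho(b_i)$, acting on the smooth vectors of $\pi\otimes1$.

\begin{theorem}\label{thm:HN}
Consider the following conditions.
\begin{enumerate}
\item The operator $D_{\pi,\rho}$ is injective for every non-trivial irreducible unitary representation $\pi$ of $G$ and every irreducible representation $\rho$ of $B$.
\item For every $D'\in\DO^k$ there is $C>0$ such that, for every representation $\rho$ of $B$,
\[
\norm{D'f}_{L^2}\le C\norm{D_\rho f}_{L^2},\qquad f\in C_c^\infty(G,L^2(\rho)).
\]
\end{enumerate}
The first implies the second. They are equivalent if $k$ is a positive common multiple of $1,\dots,N$.
\end{theorem}

For $B=\C$ this is the estimate of \cite{HN}. The theorem applies equally to irrational rotation algebras and to $C^*$-algebras of non-abelian free groups, for which Theorem~\ref{thm:old} is not available.

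\begin{proof}
Assume the first condition, and let $a=\sum\delta_{D_i}\otimes b_i\in\cA_k\odot B$. A vector in $C^\infty(\pi^\sigma\otimes\rho)$ lies in the domain of every product of infinitesimal generators of $\pi\otimes1$. So it is a smooth vector of $\pi\otimes1$, and $a$ acts on it as $D_{\pi,\rho}$. Hence $a$ has no smooth zero.

By Proposition~\ref{prop:tensor} and assertions 2 and 3 of Theorem~\ref{thm:main}, there is $C$ such that
\begin{equation}\label{eq:uniform}
\norm{(\pi(D')\otimes1)\xi}\le C\norm{D_{\pi,\rho}\xi},\qquad\xi\in C^\infty(\pi)\odot L^2(\rho),
\end{equation}
for all non-trivial irreducible $\pi$ and all $\rho$, irreducible or not.

Let $f=\sum f_j\otimes h_j\in C_c^\infty(G)\odot L^2(\rho)$. The operator $\pi(f):\eta\mapsto\sum\pi(f_j)\eta\otimes h_j$ takes values in $C^\infty(\pi)\odot L^2(\rho)$. Applying \eqref{eq:uniform} to the images of an orthonormal basis gives
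\[
\norm{\pi(D'f)}_{\mathrm{HS}}\le C\norm{\pi(D_\rho f)}_{\mathrm{HS}}.
\]
The trivial representation has Plancherel measure zero, so the Plancherel formula gives the required estimate for $f$. The general case follows by approximation.

The converse is a standard cut-off argument. Suppose $D_{\pi,\rho}\xi=0$, and put $F(g)=(\pi(g)^{-1}\otimes1)\xi$. For every right-invariant differential operator $D''$,
\[
(D''F)(g)=(\pi(g)^{-1}\pi(D'')\otimes1)\xi.
\]
Thus $D_{1\otimes\rho}F=0$, and every right-invariant derivative of $F$ has constant norm. Take $\chi\in C_c^\infty(G)$ with $\norm\chi_{L^2}=1$, and let $f_t=(\chi\circ\alpha_{1/t})F$. By the Leibniz rule, as $t\to\infty$,
\[
\norm{D_{1\otimes\rho}f_t}_{L^2}=O(t^{Q/2-1}),\qquad
\norm{D'f_t}_{L^2}=t^{Q/2}\norm{(\pi(D')\otimes1)\xi}+O(t^{Q/2-1}).
\]
The second condition therefore gives $(\pi(D')\otimes1)\xi=0$ for all $D'\in\DO^k$. Take $D'=X^{k/i}$ with $X\in\mathfrak g^i$. Since $\pi(X)\otimes1$ is skew-symmetric, it kills $\xi$. So $\xi$ is $G$-invariant, and hence zero because $\pi$ is non-trivial and irreducible.
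\end{proof}

\end{document}
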